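\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\git}{/\!/}

\title[Hodge numbers of singular character varieties]{Mixed Hodge numbers of singular character varieties \\ of complex curves}
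\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simply connected semisimple complex group. We compute the compactly supported mixed Hodge numbers of weight at most $4g-8$, in every cohomological degree, of the singular $G$-character variety of a complex curve of genus $g\geq 3$. The answer is a closed formula with one term for each conjugacy class of Levi subgroups. The proof filters the cohomology by Levi subgroups and shows that, in these weights, the pieces are given by intersection cohomology and do not cancel.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact Riemann surface $X$ of genus $g\geq 3$, with fundamental group $\Gamma$. A complex reductive group $G$ has a representation variety and a character variety,
$$
R_G=\Big\{(A_1,B_1,\ldots,A_g,B_g)\in G^{2g}\ \Big|\ \prod_{i=1}^g[A_i,B_i]=1\Big\},\qquad \cM_G=R_G\git G .
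$$
We are interested in the mixed Hodge numbers $h_c^{k,i,j}$ of $H^k_c(\cM_G)$.

Most of what is known about these numbers concerns their alternating sums over $k$, which form the E-polynomial. For $\SL(2,\CC)$ it was found by Logares, Mu\~noz and Newstead in genus at most $2$ \cite{LMN}, and by Mart\'{\i}nez and Mu\~noz in genus $3$ and then in every genus \cite{MM1,MM2}. Baraglia and Hekmati treated $\SL(3,\CC)$ by counting points \cite{BH}. Neither method separates the cohomological degrees. For $\SL(2,\CC)$, the ordinary Betti numbers were obtained in \cite{DW}, following \cite{CLM}, and the intersection Betti numbers by Mauri \cite{Ma}.

Much more is known for twisted character varieties and, more generally, for generic holonomy around a puncture. There one has the E-polynomials of Hausel and Rodriguez-Villegas \cite{HRV}, the curious hard Lefschetz theorem \cite{Me}, the $P=W$ theorem \cite{MS,HMMS}, its extension to all reductive groups \cite{Su}, and the pure part of the cohomology \cite{SV}. In those cases every representation is irreducible. The variety $\cM_G$, by contrast, is singular along the reducible representations, and the number of strata grows quickly with the rank.

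Our aim is to compute individual Hodge numbers of $\cM_G$ in every rank. Let $G$ be semisimple and simply connected, with a maximal torus $T$ of dimension $r\geq1$ and Weyl group $\sW$. Put $V=X^*(T)\otimes\QQ$. For a Levi subgroup $L\supset T$, where $L=T$ and $L=G$ are allowed, we use the following notation:
\begin{itemize}
\item $V_L\subset V$ is the span of the roots of $L$, and $c_L=\dim V/V_L$.
\item $d_L=(2g-2)\dim L+2c_L$ is the dimension of $\cM_L$.
\item $\sW_L$ is the Weyl group of $L$, and $\sW^L=N_G(L)/L$.
\item $I_L=\bigoplus_{j\geq 2} I_L^j$ is the graded space of indecomposable elements of the polynomial ring $\Sym(V_L)^{\sW_L}$.
\item For $w\in \sW^L$, $\mu_w$ is the M\"obius function of the poset of $w$-stable Levi subgroups containing $L$.
\end{itemize}
For $w\in\sW^L$ set
\begin{align*}
B_L(w)&=\det(1+tqw\,|\,V/V_L)^{2g}\prod_{j\geq 2}\frac{\det(1+tq^jw\,|\,I_L^j)^{2g}}{\det(1-q^jw\,|\,I_L^j)\,\det(1-t^2q^jw\,|\,I_L^j)},\\
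S_L(w)&=(-1)^{c_L}\sum_{L'\supset L,\ wL'=L'}\frac{\mu_w(L,L')}{\det(1-t^2qw\,|\,V_{L'}/V_L)},
\end{align*}
and, summing over conjugacy classes of Levi subgroups,
\begin{equation}\label{eqn:F}
F_G(t,q)=\sum_{L}\frac{t^{d_L+c_L}}{|\sW^L|}\sum_{w\in \sW^L}B_L(w)\,S_L(w).
\end{equation}

\begin{thm}\label{thm:main}
Let $g\geq 3$, let $G$ be semisimple and simply connected, and put $d=d_G$.
\begin{enumerate}
\item[(a)] If $i+j\leq 4g-8$ and $i\neq j$, then $h_c^{k,i,j}(\cM_G)=0$. Moreover,
$$
\sum_{k,p}h_c^{k,p,p}(\cM_G)\,t^kq^p\equiv F_G(t,q) \pmod{q^{2g-3}} .
$$
\item[(b)] If $k<(2g+1)r+2g-5$, then all weights of $H^k_c(\cM_G)$ are at most $4g-8$. Hence \textup{(a)} gives the compactly supported Betti numbers in these degrees.
\item[(c)] If $i+j\geq 2d-(4g-8)$ and $i\neq j$, then $h_c^{k,i,j}(\cM_G)=0$. If $e_1,\ldots,e_r$ are the degrees of $\sW$, then modulo $q^{2g-3}$,
$$
\sum_{k,p}h_c^{2d-k,d-p,d-p}(\cM_G)\,t^kq^p\equiv\prod_{i=1}^r\frac{(1+t^{2e_i-1}q^{e_i})^{2g}}{(1-t^{2e_i}q^{e_i})(1-t^{2e_i-2}q^{e_i})}.
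$$
\end{enumerate}
\end{thm}

The main statement is (a). Each term of \eqref{eqn:F} has non-negative coefficients, and the range of weights does not depend on $G$. So the part of $H_c^*(\cM_G)$ of any fixed weight $2p$ is determined for all $G$ as soon as $2g\geq p+4$. Part (c), where reducible representations play no role, is an easy complement.

For the special linear groups the formula can be written as one generating function. Let $\Exp(\sum c_{abn}s^aq^bx^n)=\prod(1-s^aq^bx^n)^{-c_{abn}}$, and let $\Log$ be its inverse.

\begin{cor}\label{cor:SLn}
With $F_{\SL_1}=1$, the series $1+s^{2g+1}(1-sq)^{2g}\sum_{n\geq1}F_{\SL_n}(-s,q)\,x^n$ equals
$$
\Exp\Bigg((1-s^2q)\Log\bigg(1+(1-q)\sum_{n\geq 1}s^{(2g-2)n^2+3}\prod_{i=1}^n\frac{(1-sq^i)^{2g}}{(1-q^i)(1-s^2q^i)}\,x^n\bigg)\Bigg).
$$
\end{cor}

Theorem \ref{thm:main} falls short of the whole mixed Hodge polynomial: we do not determine the intermediate weights. Some bound is necessary in (a). Already for $\SL(2,\CC)$ and $g=3$, the coefficient of $q^{2g}$ in $F_G$ is not the correct one (Section \ref{sec:examples}).

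The proof does not stratify $\cM_G$. We resolve its constant sheaf by the equivariant cohomology of the fixed loci of subtori. This gives a filtration indexed by Levi subgroups, in which the combinatorial part of each graded piece is concentrated in a single degree (Theorem \ref{thm:levi}). In low weights, the geometric part of each piece is intersection cohomology (Section \ref{sec:comparison}), which we compute in Section \ref{sec:IH}. The pieces attached to nested Levi subgroups then lie in degrees too far apart to cancel. Section \ref{sec:IH} relies on Su's recent curious hard Lefschetz theorem for generic holonomy \cite{Su}, which is stated in Section \ref{sec:blocks}.

Several of the ideas have earlier sources. Chains of subgroups are a standard device in homology decompositions, as in \cite{Dw}. Lemma \ref{lem:arr} is a graded algebraic relative of the deletion--contraction argument of Hughes and Swartz for torus quotients of spheres \cite{HS}. The dimension count in Lemma \ref{lem:taut} follows \cite[\S2.10]{BD}, and the deformation argument in Proposition \ref{prop:HL} follows \cite[Appendix B]{HLRV}.

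\section{Mixed Hodge structures on quotients}

\subsection{Conventions}\label{sec:conv}
Cohomology has rational coefficients and all functors are derived. We use mixed Hodge modules \cite{Sa}, including the truncations $\tau_{\leq m}$ for the ordinary $t$-structure \cite[4.6]{Sa}. For direct images from quotient stacks and total complexes of finite diagrams we use \cite{Tu}. The functors $W_m$ and $\Gr^W_m$ on mixed Hodge structures are exact. The complex $IC$ is normalized to be $\QQ$, in degree $0$, on the smooth locus.

Let $L$ be connected reductive, with connected centre $Z_L$. Let $\pi:[R_L/(L/Z_L)]\to\cM_L$ be the natural map, and put
$$
A_L^k=H^k_c(\cM_L,\pi_*\QQ).
$$
For example, $A_T=H^*_c(T^{2g})$.

We recall the Kempf--Ness description of an affine quotient $R\git G$ \cite{Sch}. Let $K\subset G$ be a maximal compact subgroup. Each point $x\in R\git G$ has a basis of neighbourhoods whose preimages in $R$ deformation retract $K$-equivariantly onto one orbit $K\rho$. Here $G\rho$ is the closed orbit over $x$, and $K_\rho$ is a maximal compact subgroup of $G_\rho$. In particular, the direct image of $\QQ$ from $[R/G]$ has stalk $H^*(BG_\rho)$ at $x$.

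\subsection{Arrangements}
Let $E$ be a finite family of non-zero vectors spanning a rational vector space of dimension $c$. A \emph{flat} is a subspace spanned by a subfamily of $E$. Consider the complex
$$
C^k(E)=\bigoplus_{0=U_0\subsetneq U_1\subsetneq\cdots\subsetneq U_k}\Sym(U_k),
$$
where the sum is over chains of flats. The differential is the alternating sum of the ways of inserting a flat, using the inclusion of symmetric algebras when the new flat is the last one.

\begin{lem}\label{lem:arr}
$H^k(C^*(E))=0$ for $k\neq c$.
\end{lem}

\begin{proof}
The complex $C^*(E)$ is the fibre of the map from $\QQ$ to the derived limit of $U\mapsto\Sym(U)$ over the non-zero flats. The map $S\mapsto\langle S\rangle$ from non-empty subfamilies to non-zero flats has the right adjoint $U\mapsto E\cap U$. So this limit may be computed over the non-empty subfamilies. Hence $C^*(E)$ is quasi-isomorphic to the cubical complex
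$$
D(E)=\bigoplus_{S\subset E}\Sym\langle S\rangle\,[-|S|].
$$
We prove the assertion for $D(E)$ by induction on $|E|$, now allowing zero vectors. It is clear if $E$ is empty. If $E$ contains a zero vector, then $D(E)$ is a shifted cone of an identity map, so it is acyclic. Otherwise choose $v\in E$.

If $E-\{v\}$ spans a hyperplane, then $D(E)$ is the tensor product of $D(E-\{v\})$ with $[\QQ\to\QQ[v]]$. The factors have cohomology in degrees $c-1$ and $1$.

If $E-\{v\}$ spans the whole space, the terms with $v\in S$ form a subcomplex with quotient $D(E-\{v\})$. Filter this subcomplex by the powers of $v$. The filtration is finite in each polynomial degree. Its graded pieces are copies of $D(E/v)[-1]$, where $E/v$ is the image of $E-\{v\}$ modulo $v$. By induction, both the subcomplex and the quotient have cohomology only in degree $c$.
\end{proof}

Apply this to the non-zero images in $V/V_L$ of the roots of $G$. The flats are the subspaces $V_{L'}/V_L$ for Levi subgroups $L'\supset L$. Denote the complex by $C_L$ and put $\cS_L=H^{c_L}(C_L)$. We place the part of $\cS_L$ of polynomial degree $m$ in cohomological degree $2m$ and Hodge type $(m,m)$, so that it is recorded by $(t^2q)^m$.

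An element $w\in\sW^L$ that preserves a chain fixes each of its members. By Hall's formula, the alternating count of the fixed chains from $L$ to $L'$ is $\mu_w(L,L')$. The Hopf trace formula and Lemma \ref{lem:arr} therefore give
\begin{equation}\label{eqn:S}
\operatorname{tr}(w\,|\,\cS_L)=S_L(w).
\end{equation}

\subsection{The Levi filtration}
Order the conjugacy classes of Levi subgroups by inclusion up to conjugacy. An \emph{ideal} is a set of classes closed under passing to smaller ones.

\begin{thm}\label{thm:levi}
There are complexes of mixed Hodge structures $\mathcal C_\cI$, depending functorially on the ideal $\cI$, with the following properties. The empty ideal gives $0$, and the ideal of all classes gives $R\Gamma_c(\cM_G,\QQ)$. If $L$ is maximal in $\cI$, there is a triangle $\mathcal C_{\cI-\{L\}}\to\mathcal C_\cI\to \mathrm{gr}_L$, natural in $\cI$, with
$$
H^*(\mathrm{gr}_L)=(A_L\otimes\cS_L)^{\sW^L}[-c_L].
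$$
\end{thm}

\begin{proof}
The fixed locus of $Z_L$ in $R_G$ is $R_L$. For Levi subgroups $T\subset L\subset L'$, let $\mathcal F(L,L')$ be the direct image of $\QQ$ under $[R_L/(T/Z_{L'})]\to\cM_G$. Shrinking $L$ or enlarging $L'$ gives pull-back maps. Let $\mathcal F$ be the total complex of
$$
k\longmapsto\bigoplus_{L_0\subsetneq\cdots\subsetneq L_k}\mathcal F(L_0,L_k).
$$
Choose $K$ so that $T_c=T\cap K$ is a maximal torus of $K$, and choose a finite subgroup $\widetilde\sW\subset N_K(T_c)$ mapping onto $\sW$. It acts on the diagram. We claim that the natural map $\QQ\to\mathcal F^{\widetilde\sW}$ is an isomorphism.

We check this on stalks. If $S$ is the identity component of the stabilizer in $T$ of a representation, then the representation takes values in the Levi subgroup $L=Z_G(S)$. It is therefore fixed by $Z_L$, and $S=Z_L$. In the next paragraph, $Z_L$ stands for its maximal compact subgroup.

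Let $Y$ be a finite $T_c$-CW complex whose stabilizers have identity components among the $Z_L$. Form the total complex of the cochain complexes $C^*_{T_c/Z_{L_k}}(Y^{Z_{L_0}})$. The natural map from $C^*(Y/T_c)$ to this total complex is a quasi-isomorphism. By induction on cells, it is enough to see this when $Y$ is one orbit, say with connected stabilizer $Z_{L^*}$. Then only the chains with $L_0\supset L^*$ contribute, and such a chain contributes $\Sym(V_{L_k}/V_{L^*})$. The total complex is the derived limit of a functor on a poset with initial object $L^*$. It equals the value at $L^*$, which is $\QQ$.

By Section \ref{sec:conv}, the stalk of $\mathcal F$ at $x$ is this total complex for $Y=K/K_\rho$. So the stalk of $\mathcal F^{\widetilde\sW}$ is the cohomology of the orbit space of $K_\rho$ acting on $K/N_K(T_c)$. The manifold $K/N_K(T_c)$ is rationally acyclic. By the Conner--Oliver theorem \cite{Ol}, so is its quotient by a compact Lie group. This proves the claim.

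The differential of $\mathcal F$ can only shrink $L_0$. Hence the chains with $L_0\in\cI$ form a subcomplex $\mathcal F_\cI$, and we define $\mathcal C_\cI=R\Gamma_c(\cM_G,\mathcal F_\cI)^{\widetilde\sW}$. It remains to compute the contribution of the chains with $L_0=L$.

Up to isogeny, $T/Z_{L'}$ is the product of $T/Z_L$ and $Z_L/Z_{L'}$, and the second factor acts trivially on $R_L$. The splitting $V=V_L\oplus V^{\sW_L}$ thus gives isomorphisms
$$
H_c^*(\cM_G,\mathcal F(L,L'))=H_c^*(\cM_G,\mathcal F(L,L))\otimes\Sym(V_{L'}/V_L),
$$
natural in $L'$. The spectral sequence for the length of chains has $E_1=H_c^*(\cM_G,\mathcal F(L,L))\otimes C_L$. By Lemma \ref{lem:arr}, its $E_2$-term lies in the single column $c_L$.

The group $\sW_L$ acts trivially on $C_L$. The $\sW_L$-invariants in $H_c^*(\cM_G,\mathcal F(L,L))$ are $A_L$, because $L/N_L(T)$ is rationally acyclic and $\cM_L\to\cM_G$ is finite \cite{Vi}. Summing over the conjugates of $L$ and taking invariants gives the result.
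\end{proof}

\subsection{Building blocks}\label{sec:blocks}
Let $H$ be semisimple and simply connected. Let $\cT_H$ be the free graded-commutative algebra on $I_H\otimes H_*(X)$, where $I_H^j\otimes H_a(X)$ has degree $2j-a$ and Hodge type $(j,j)$. A family of $H$-bundles on $X$ gives a map from $\cT_H$ to the cohomology of the base, by taking K\"unneth components of characteristic classes. Let $\omega\in\cT_H^2$ be the class given by the Killing form and $[X]$. We use the following results.

\begin{enumerate}
\item[(B1)] The map $\cT_H\to H^*(\Bun_H)$ is an isomorphism \cite{AB}. The map $\cT_H\to H^*([R_H/H])$ is a morphism of mixed Hodge structures \cite{Sh}.

\item[(B2)] For $H=\SL(2,\CC)$, the tautological classes freely generate $IH^*(\cM_H)$ in degrees less than $4g-6$ \cite[Theorem 1.1.C]{Ma}.

\item[(B3)] At a semisimple representation $\rho$, the variety $\cM_H$ is \'etale locally the cone $m^{-1}(0)\git H_\rho$, where $m$ is the moment map of the symplectic $H_\rho$-module $H^1(\Gamma,\ad\rho)$. See \cite{GM}, \cite[II, \S10]{Si1} and \cite{HSS}.

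\item[(B4)] Fix $x_0\in X$. Semistable $H$-bundles with a $\lambda$-connection, $\lambda\in\CC$, having a logarithmic pole at $x_0$, have a quasi-projective good moduli space. Under the scaling action of $\CC^*$, every point has a limit at $0$, and the fixed locus is proper. See \cite{Si1,HZ} for the construction. The limits exist by semistable reduction \cite{HZ}, and the fixed locus is closed in a fibre of the proper Hitchin map \cite{Fa}.

\item[(B5)] Let $H$ be simple, and let $\xi$ be an element of a maximal torus outside a certain finite union of proper closed subgroups. Let $\mathcal P_\xi$ be the character variety of $X-\{x_0\}$ with holonomy conjugate to $\xi$, and let $D$ be its dimension. Then $H^*(\mathcal P_\xi)$ has only even weights, and
$$
\omega^j:\Gr^W_{D-2j}H^k(\mathcal P_\xi)\longrightarrow\Gr^W_{D+2j}H^{k+2j}(\mathcal P_\xi)
$$
is bijective for all $j\geq0$ and all $k$ \cite[Theorem A and \S1.4]{Su}. The case of $\GL(n,\CC)$ is due to Mellit \cite{Me}.
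\end{enumerate}
We need (B5) only for $\xi$ close to $1$, where $\omega$ is defined by the logarithmic extension with small residue. In \cite{Su} the Lefschetz operator is the Goldman class. This differs from a non-zero multiple of $\omega$ by first Chern classes of line bundles attached to the puncture. Those have weight $2$, so they do not affect the displayed maps.

\section{Equivariant cohomology and intersection cohomology}\label{sec:comparison}

In this section and the next, $H\neq1$ is semisimple and simply connected, of rank $\ell$, with $\nu$ positive roots. We write $R=R_H$ and $\cM=\cM_H$. A representation is \emph{irreducible} if its image lies in no proper parabolic subgroup. The irreducible representations form the stable locus $R^{irr}$, and its quotient $j:\cM^{irr}\hookrightarrow\cM$ is open and rationally smooth.

If $H$ is simple, the unipotent radical of a proper parabolic subgroup has dimension at least $\ell$, and a non-zero adjoint orbit has dimension at least $2\ell$. We use both facts below.

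\subsection{Codimension estimates}

\begin{lem}\label{lem:codim}
The variety $R$ is a local complete intersection of pure dimension $(2g-1)\dim H$. It is smooth outside a closed subset $\Sigma\subset R-R^{irr}$ of codimension at least $4g-6$. The set $R-R^{irr}$ has codimension at least $2g-3$ in $R$, and $\cM-\cM^{irr}$ has codimension at least $4g-6$ in $\cM$.
\end{lem}

\begin{proof}
We may assume that $H$ is simple. Let $Q$ be reductive, possibly disconnected. Its conjugacy classes form finitely many families of dimension at most $\rk Q$, so the commuting pairs in $Q$ have dimension at most $\dim Q+\rk Q$. For fixed $A$ and $C$, the solutions $B$ of $[A,B]=C$ form a coset of the centralizer of $A$, or there are none. So the same bound holds for every fibre of the commutator map. If $U$ is unipotent, it follows that
\begin{equation}\label{eqn:dim}
\dim\Hom(\Gamma,Q\ltimes U)\leq(2g-1)\dim Q+\rk Q+2g\dim U .
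\end{equation}

Let $\Sigma$ consist of the representations that fix a non-zero $y\in\mathfrak h$. Outside $\Sigma$, the product of commutators is a submersion $H^{2g}\to H$. We may take $y$ semisimple or nilpotent, which leaves finitely many centralizers $Q\ltimes U$ up to conjugacy. Each lies in a proper parabolic subgroup.

Let $o\geq2\ell$ be the dimension of the orbit of $y$. Then $\dim U\leq o-1$. This is clear for semisimple $y$. For nilpotent $y$, the Jacobson--Morozov grading gives $\dim U=\dim\mathfrak h_1+\dim\mathfrak h_2$ and $o=\dim\mathfrak h_1+2\dim\mathfrak h_{\geq2}$. By \eqref{eqn:dim}, the corresponding part of $\Sigma$ has dimension less than $(2g-1)\dim H$ by at least
$$
(2g-2)o-\ell-\dim U\geq(2g-3)o+1-\ell\geq(4g-7)\ell+1\geq4g-6 .
$$
Since $R$ is locally cut out of $H^{2g}$ by $\dim H$ equations, the first two assertions follow.

Let $P$ be a maximal parabolic subgroup whose unipotent radical has dimension $u\geq\ell$. By \eqref{eqn:dim}, the representations conjugate into $P$ have codimension at least $(2g-3)u-\ell\geq(2g-4)\ell$. This is at least $2g-3$ when $\ell\geq2$. For $\SL(2,\CC)$, the set $\Hom(\Gamma,P)$ is a proper closed subset of $P^{2g}$, so its saturation has dimension at most $4g$ and codimension at least $2g-3$.

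Finally, $\cM-\cM^{irr}$ is covered by the images of the $\cM_L$ for $L$ a Levi factor of such a $P$. These have codimension $(4g-4)u-2\geq4g-6$.
\end{proof}

\subsection{Comparison in low weights}

\begin{prop}\label{prop:compare}
There is a canonical isomorphism $W_{4g-8}A^k_H\cong W_{4g-8}IH^k_c(\cM)$ for every $k$.
\end{prop}

\begin{proof}
The local cohomology sheaves of $\QQ_R$ along $R-R^{irr}$ vanish in degrees less than $4g-6$. Away from $\Sigma$, this holds because $R$ is smooth and the real codimension is at least $4g-6$. Along $\Sigma$, it holds because $\QQ_R[\dim R]$ is perverse on a local complete intersection and $\Sigma$ has complex codimension at least $4g-6$.

Hence $\pi_*\QQ\to j_*\QQ$ is an isomorphism on cohomology sheaves in degrees at most $4g-8$. The same is true of $IC\to j_*\QQ$, by the last assertion of Lemma \ref{lem:codim}. Thus
$$
\tau_{\leq4g-8}\,\pi_*\QQ\cong\tau_{\leq4g-8}\,IC .
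$$
It now suffices to prove the following for $\mathcal K=\pi_*\QQ$ and for $\mathcal K=IC$: the groups $H^*_c(\cM,\mathcal H^i\mathcal K)$ have weights at least $i$.

The stalks of $\mathcal H^i\pi_*\QQ$ are the groups $H^i(BH_\rho)$, which are pure of weight $i$ and of Tate type. By (B3), a stalk of $\mathcal H^iIC$ is the stalk at the vertex of a cone. As a stalk it has weights at most $i$. It is also the $i$-th intersection cohomology group of the cone, so it has weights at least $i$. There are only countably many symplectic representations of reductive groups up to isomorphism, hence only countably many such cones. So in both cases the stalks are pure of weight $i$ and fall into countably many isomorphism classes of Hodge structures.

Choose a finite stratification by connected smooth varieties $Y$ on which $\mathcal H^i\mathcal K$ is a polarizable variation of Hodge structure. The local period maps are holomorphic with countable image, so they are constant. The monodromy therefore preserves a positive definite form. It also preserves a lattice, given by the same construction with integer coefficients. So the monodromy is finite.

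On a finite \'etale cover $Y'\to Y$ the variation is constant, with fibre $N$ of weight $i$. Then $H^*_c(Y,\mathcal H^i\mathcal K)$ is a direct summand of $H^*_c(Y')\otimes N$, and has weights at least $i$. The long exact sequences of the stratification finish the proof.
\end{proof}

\subsection{Vanishing in low degrees}

\begin{lem}\label{lem:vanish}
$A_H^k=0$ for $k<(2g+1)\ell+2g-5$.
\end{lem}

\begin{proof}
We bound the fibres of $a:R\to\cM$. Let $\rho_0$ have closed orbit. By the Hilbert--Mumford theorem, every point in its fibre is conjugate to one that tends to $\rho_0$ under a cocharacter $\gamma$ of a fixed maximal torus of $H_{\rho_0}$. Only finitely many unipotent groups $U_\gamma$ are contracted by such cocharacters.

The points tending to $\rho_0$ under $\gamma$ form a set of dimension at most $2g\dim U_\gamma$, stable under $U_\gamma$ and under $\gamma$. Its saturation therefore has dimension at most $f=(2g-1)\nu+\dim H-1$. This bound also holds when $\gamma$ is trivial.

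Since $\QQ_R[\dim R]$ is perverse, $a_*\QQ$ lies in perverse degrees at least $\dim R-f$ \cite[4.2.4]{BBD}. As $\cM$ is affine, Artin vanishing gives $H^k_c(\cM,a_*\QQ)=0$ for $k<\dim R-f$. The same holds for $A_H^k$, by the spectral sequence $H^*(BH)\otimes H^*_c(\cM,a_*\QQ)\Rightarrow A_H$. Finally, $\nu\geq\ell\geq1$ and $g\geq3$ give
$$
\dim R-f=(2g-3)\nu+(2g-2)\ell+1\geq(4g-5)\ell+1\geq(2g+1)\ell+2g-5. \qedhere
$$
\end{proof}

\section{Intersection cohomology in low weights}\label{sec:IH}

\subsection{Tautological classes}

\begin{lem}\label{lem:taut}
For $i\leq4g-8$, there are isomorphisms of mixed Hodge structures $\cT_H^i\cong H^i(\cM^{irr})\cong IH^i(\cM)$. Consequently
$$
W_{4g-8}\cT_H\cong W_{4g-8}H^*(\cM^{irr})\cong W_{4g-8}IH^*(\cM).
$$
\end{lem}

\begin{proof}
The second statement follows from the first, since all three spaces have weights at least $i$ in degree $i$. The restriction $IH^i(\cM)\to H^i(\cM^{irr})$ is bijective in this range by Lemma \ref{lem:codim}. By (B1), it remains to show that $\cT_H^i\to H^i(\cM^{irr})$ is bijective. By the K\"unneth formula and (B2), we may assume that $H$ is simple with $\ell\geq2$.

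Put $b=(g-1)\dim H=\dim\Bun_H$. Analytically, $[R^{irr}/H]$ is the stack $\mathcal U$ of irreducible holomorphic connections, which is smooth of dimension $2b$. The connections on a bundle $E$, if there are any, form an affine space of dimension $b+h^0(\ad E)$. A stable bundle has connections, and all of them are irreducible. So the open substack $\mathcal U'\subset\mathcal U$ where $E$ is stable is an affine bundle over $\Bun^{s}_H$.

Let $\mathcal E$ be the stack of pairs $(E,\phi)$ with $E$ not stable and $\phi\in H^0(\ad E)$. Then $\dim(\mathcal U-\mathcal U')\leq b+\dim\mathcal E$. We show that $\dim\mathcal E\leq b-(g-1)\ell$.

Suppose that $\phi=0$. A bundle that is not stable has a reduction to a maximal parabolic subgroup $P$, with nilradical $\mathfrak u$, such that $\deg E(\mathfrak u)\geq0$. These $P$-bundles form a stack of dimension at most $(g-1)\dim P\leq b-(g-1)\ell$.

Suppose that $\phi\neq0$. Its invariant polynomials are constant. So its semisimple part has a constant conjugacy class, which depends on at most $\ell$ parameters and reduces $E$ to a Levi subgroup $L$. Let $e\in\mathfrak l$ be the generic type of the nilpotent part, with Jacobson--Morozov grading $\mathfrak l=\bigoplus\mathfrak l_i$. The associated parabolic reduction extends over $X$, and the nilpotent part is a section of $E(\mathfrak l_{\geq2})$.

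Deformations of such pairs are governed by the complex $E(\mathfrak l_{\geq0})\to E(\mathfrak l_{\geq2})$. This map is generically surjective, so there are no obstructions, and the pairs form a stack of dimension
$$
(g-1)(\dim\mathfrak l_0+\dim\mathfrak l_1)-\deg E(\mathfrak l_1).
$$
We have $\deg E(\mathfrak l_1)\geq0$, because $E(\mathfrak l_1)^*=E(\mathfrak l_{-1})\to E(\mathfrak l_1)$ is generically bijective. Also $\dim\mathfrak l_0+\dim\mathfrak l_1$ is the dimension of the centralizer of a generic value of $\phi$, which is at most $\dim H-2\ell$. So this part of $\mathcal E$ has dimension at most $b-(2g-3)\ell\leq b-(g-1)\ell$.

Both $\mathcal U-\mathcal U'$ and $\Bun_H-\Bun_H^s$ thus have codimension at least $2g-2$ in smooth stacks. For $i\leq4g-6$ we conclude that
$$
H^i(\mathcal U)=H^i(\mathcal U')=H^i(\Bun_H^s)=H^i(\Bun_H)=\cT_H^i.\qedhere
$$
\end{proof}

\subsection{From generic to trivial holonomy}

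\begin{prop}\label{prop:HL}
The class $\omega$ descends uniquely to $H^2(\cM)$. The space $IH^*(\cM)$ has only even weights, and
$$
\omega^j:\Gr^W_{d_H-2j}IH^k(\cM)\longrightarrow\Gr^W_{d_H+2j}IH^{k+2j}(\cM)
$$
is bijective for all $j\geq0$ and all $k$.
\end{prop}

\begin{proof}
The Lefschetz property passes to tensor products, so we may assume that $H$ is simple. Let $T_H\subset B\subset H$ be a maximal torus and a Borel subgroup, and let $\Pi:H^{2g}\to H$ be the product of commutators.

\emph{Step 1: a smooth family.} Choose a regular dominant weight $\theta$ that is orthogonal to no Weyl conjugate of a fundamental coweight. Consider the pairs $(\rho,B')$, where $\rho\in H^{2g}$ and $B'$ is a Borel subgroup containing $\Pi(\rho)$. Linearize the action of $H$ by the ample line bundle $\theta$ on $H/B$.

The Hilbert--Mumford criterion only involves the parabolic subgroups containing the image of $\rho$, and it is enough to test the maximal ones. For these the Hilbert--Mumford weight is non-zero, by the choice of $\theta$. So semistable pairs are stable. Let $\cY$ be their quotient stack, and let $f:\cY\to T_H$ take $\Pi(\rho)$ modulo the unipotent radical of $B'$.

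The annihilator of the image of $d\Pi$ is $\mathfrak h^\rho$. So $f$ is smooth where $\mathfrak h^\rho\cap\mathfrak b'=0$, which holds at stable points. The fibres $\cY_\xi$ have dimension $D=d_H+2\nu$. For generic $\xi$, every $\rho$ in the fibre is irreducible and determines $B'$, so the coarse space of $\cY_\xi$ is $\mathcal P_\xi$.

\emph{Step 2: $f_!\QQ$ is locally constant near $1$.} Consider the semistable logarithmic $\lambda$-connections of (B4), together with a Borel reduction at $x_0$ whose Lie algebra contains the residue. Impose $\theta$-semistability relative to the moduli space of (B4); it is tested on the invariant parabolic reductions of degree zero. As in Step 1, it coincides with stability. We obtain a Deligne--Mumford stack $\cD$ whose coarse space is projective over that of (B4). So it also has limits at $0$ and a proper fixed locus.

Let $h:\cD\to\CC\times\mathfrak t_H$ record $\lambda$ and the diagonal part of the residue. It is $\CC^*$-equivariant. Its relative deformation complex is Serre self-dual and has $\mathbb H^0=0$ by stability. Hence $\mathbb H^2=0$, and $h$ is smooth.

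Form the stack of triples $(y,s,\beta)\in\cD\times\CC\times(\CC\times\mathfrak t_H)$ with $h(y)=s\beta$, and let $\CC^*$ act on $y$ and $s$. Remove the points that have a limit at $\infty$, and divide by $\CC^*$. The result is proper over the space of $\beta$ \cite[Theorem 11.2]{Si2}. Both it and its divisor $s=0$ are smooth over that space, and the complement of the divisor is the family $h$. Therefore $h_!\QQ$ has locally constant cohomology sheaves.

Now take $\lambda=1$, with the diagonal part of the residue in a small ball in $\mathfrak t_H$. There is no resonance, so the Riemann--Hilbert correspondence identifies these flagged connections, analytically and in families, with the pairs $(\rho,B')$ over a neighbourhood of $1\in T_H$. It matches invariant parabolic reductions and their positions relative to the flag. The degrees of such reductions are integers close to zero, hence zero. So the underlying connections are semistable, and the two $\theta$-stability conditions agree. This proves Step 2.

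Near $1$, the groups $H^*_c(\cY_\xi)$ thus form variations of mixed Hodge structure. Their weight filtrations are locally constant, and so is the action of $\omega$. By Poincar\'e duality, the conclusions of (B5) hold for $H^*(\cY_1)$.

\emph{Step 3: a direct summand.} Let $\mathcal N\subset H$ be the unipotent variety, and put $Y=\Pi^{-1}(\mathcal N)\git H$. It contains $\cM$ as a closed subvariety, and the map $\varpi:\cY_1\to Y$ is proper.

The class $\omega$ is defined on $[\Pi^{-1}(\mathcal N)/H]$, using the extension with nilpotent residue. If a torus $S$ fixes a point, the corresponding bundle reduces to $Z_H(S)$. The restriction of $\omega$ to $BS$ is obtained by pairing with the degree of this reduction, and that degree is zero because the residue is nilpotent. So $\omega$ vanishes in $H^2(BH_\rho)$ for every closed orbit. Since $H^1(BH_\rho)=0$, the Leray spectral sequence shows that $\omega$ descends uniquely to $H^2(Y)$, and in the same way to $H^2(\cM)$.

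At irreducible points $\Pi$ is smooth, and there $\varpi$ is a pull-back of the Springer resolution of $\mathcal N$. The direct image of $\QQ$ under the Springer resolution has the summand $\QQ_{\{1\}}(-\nu)[-2\nu]$. By the decomposition theorem, $IC_{\cM}(-\nu)[-2\nu]$ is therefore a direct summand of $\varpi_*\QQ$.

So $IH^*(\cM)(-\nu)[-2\nu]$ is a direct summand of $H^*(\cY_1)$, compatibly with the mixed Hodge structures and the action of $H^*(Y)$. As $D=d_H+2\nu$, the proposition follows.
\end{proof}

\begin{cor}\label{cor:A}
In weights at most $4g-8$, the odd weight pieces of $A_H$ vanish and the piece of weight $2p$ has type $(p,p)$. For $p\leq2g-4$ there is a canonical isomorphism of vector spaces
$$
\Gr^W_{2p}A_H^{\,d_H+2p-i}\cong\big(\Gr^W_{2p}\cT_H^i\big)^* .
$$
\end{cor}

\begin{proof}
By Proposition \ref{prop:compare} we may replace $A_H$ by $IH_c^*(\cM)$. By Poincar\'e duality, the left side is dual to $\Gr^W_{2d_H-2p}IH^{\,d_H-2p+i}(\cM)$. Since $2p\leq d_H$, Proposition \ref{prop:HL} identifies this with $\Gr^W_{2p}IH^i(\cM)$, up to a Tate twist. Now apply Lemma \ref{lem:taut}.
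\end{proof}

\section{Hodge numbers of the character variety}

\subsection{Contribution of a Levi subgroup}
Let $L\supset T$ be a Levi subgroup of $G$. Its derived group $H$ is simply connected, and $L=(H\times Z_L)/\Phi$ for a finite central subgroup $\Phi$. Commutators do not change under multiplication by central elements. So $R_H\times Z_L^{2g}\to R_L$ is a surjective Galois covering with group $\Phi^{2g}$. Translations act trivially on the cohomology of a torus, and therefore
\begin{equation}\label{eqn:AL}
A_L=A_H^{\Phi^{2g}}\otimes H^*_c(Z_L^{2g}).
\end{equation}
For $L=T$ we read $A_H=\QQ$.

The tautological classes, including $\omega$, only depend on the adjoint bundle, so $\Phi^{2g}$ fixes them. By Corollary \ref{cor:A}, it acts trivially on $W_{4g-8}A_H$. The isomorphism of that corollary also commutes with automorphisms of $H$.

Record degree $k$ and weight $2p$ by $t^kq^p$. A generator of $\cT_H$ in $I^j_L\otimes H_a(X)$ has $p=j$ and $2p-i=a$, so it contributes $t^aq^j$. The trace of $w\in\sW^L$ on $H^*_c(Z_L^{2g})$ is $t^{2gc_L}\det(1+tqw\,|\,V/V_L)^{2g}$. Rational representations of finite groups are self-dual, and $d_L=d_H+2gc_L$. Hence
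$$
\operatorname{tr}(w\,|\,\Gr^WA_L)\equiv t^{d_L}B_L(w)\pmod{q^{2g-3}} .
$$

Combine this with \eqref{eqn:S} and Theorem \ref{thm:levi}. In weights at most $4g-8$, the space $H^*(\mathrm{gr}_L)$ has only types $(p,p)$, and its Hodge numbers are the coefficients of the term of \eqref{eqn:F} indexed by $L$. Every monomial $t^aq^p$ in $B_L(w)S_L(w)$ has $0\leq a\leq2p$. Thus
\begin{equation}\label{eqn:window}
W_{4g-8}H^k(\mathrm{gr}_L)\neq0\quad\Longrightarrow\quad d_L+c_L\leq k\leq d_L+c_L+4g-8 .
\end{equation}

\subsection{Final result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) We must show that the connecting maps
$$
H^k(\mathrm{gr}_L)\longrightarrow H^{k+1}(\mathcal C_{\cI-\{L\}})
$$
vanish on $W_{4g-8}$. By naturality, such a map factors through $H^{k+1}(\mathcal C_{\mathcal J})$, where $\mathcal J$ is the ideal of classes strictly smaller than $L$.

Let $L_1\subsetneq L$, and put $e=c_{L_1}-c_L\geq1$. Then $\dim L-\dim L_1\geq2e$, so
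$$
(d_L+c_L)-(d_{L_1}+c_{L_1})=(2g-2)(\dim L-\dim L_1)-3e\geq(4g-7)e>4g-8 .
$$
By \eqref{eqn:window}, $W_{4g-8}H^*(\mathcal C_{\mathcal J})$ lies in degrees less than $d_L+c_L$, while $W_{4g-8}H^*(\mathrm{gr}_L)$ lies in degrees at least $d_L+c_L$. The connecting maps therefore vanish. Adding the Hodge numbers of all the $\mathrm{gr}_L$ gives \eqref{eqn:F}.

(b) Let $L\neq T$, so that its derived group has rank $r-c_L\geq1$. By Lemma \ref{lem:vanish} and \eqref{eqn:AL}, $H^k(\mathrm{gr}_L)$ vanishes for
$$
k<(2g+1)(r-c_L)+2g-5+2gc_L+c_L=(2g+1)r+2g-5 .
$$
In these degrees, $H^k_c(\cM_G)=H^k(\mathrm{gr}_T)$. A class in $H_c^{2gr+a}(T^{2g})\otimes\cS_T$ of polynomial degree $m$ contributes to degree $(2g+1)r+a+2m$ and has weight $2(a+m)$. In our range this weight is at most $4g-12$.

(c) By Lemma \ref{lem:codim}, the weights of $H_c^*(\cM_G-\cM_G^{irr})$ are at most $2d-2(4g-6)$. So $H^*_c(\cM_G)$ and $H^*_c(\cM_G^{irr})$ have the same graded pieces in weights at least $2d-(4g-8)$. By Poincar\'e duality and Lemma \ref{lem:taut}, these pieces are dual to those of $W_{4g-8}\cT_G$.
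\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:SLn}]
Put $s=-t$ and $z=s^2q$. If $L$ has $k$ blocks, then $c_L=k-1$, and the Levi subgroups containing $L$ form the lattice of partitions of a set with $k$ elements. The Euler characteristic $\chi_k$ of $C_L$ is a graded virtual representation of the symmetric group on $k$ letters. It is the sum over partitions $\sigma$ of the equivariant M\"obius invariant of the interval $[\hat0,\sigma]$, tensored with $\bigotimes_{J\in\sigma}\Sym(\QQ^J/\QQ)$. Both factors are multiplicative over the blocks $J$.

Let $\Lambda$ be the sum over $k\geq1$ of the Frobenius characteristics of the M\"obius invariants of the full partition lattices. The defining recursion for the M\"obius function reads $\Exp(\Lambda)=1+p_1$, where $p_1$ is the first power sum. So $\Lambda=\Log(1+p_1)$. Tensoring with $\Sym(\QQ^J)$ is the plethystic substitution $p_1\mapsto p_1/(1-z)$, and removing the trivial summand of $\QQ^J$ multiplies by $1-z$. Hence
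$$
1+\sum_{k\geq1}\operatorname{ch}\chi_k=\Exp\Big((1-z)\Log\Big(1+\frac{p_1}{1-z}\Big)\Big).
$$
Substitute $p_1\mapsto s\sum_n a_nx^n$, where
$$
a_n=s^{(2g-2)n^2+2}(1-sq)^{2g}\prod_{i=2}^n\frac{(1-sq^i)^{2g}}{(1-q^i)(1-s^2q^i)}
$$
is the contribution of a block of size $n$. This substitution sums over block sizes and averages over the permutations of equal blocks, which form $\sW^L$. The coefficient of $x^n$ is \eqref{eqn:F} multiplied by two factors. One is $s$, because $c_L=k-1$. The other is $s^{2g}(1-sq)^{2g}$, which comes from the centre of $\GL(n,\CC)$.
\end{proof}

\subsection{Curves of genus $3$}\label{sec:examples}
For $G=\SL(2,\CC)$, formula \eqref{eqn:F} reads
$$
F_G=\frac{t^{6g-6}(1+tq^2)^{2g}}{(1-q^2)(1-t^2q^2)}+\frac{t^{2g+3}q}{2}\left(\frac{(1+tq)^{2g}}{1-t^2q}-\frac{(1-tq)^{2g}}{1+t^2q}\right).
$$
For $g=3$, Theorem \ref{thm:main}(a) gives the following values of $\sum h_c^{k,p,p}t^kq^p$ modulo $q^3$:
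\begin{align*}
\SL(2,\CC):&\quad t^{12}+(6t^{10}+t^{11}+t^{12}+6t^{13}+t^{14})\,q^2,\\
\SL(3,\CC):&\quad t^{32}+(t^{16}+t^{21})\,q+(6t^{22}+t^{23}+t^{32}+6t^{33}+t^{34})\,q^2 .
\end{align*}
At $t=-1$ the first line is $1+q^2$, and Theorem \ref{thm:main}(c) gives the leading terms $q^{12}-4q^{10}$. Both match the E-polynomial
$$
q^{12}-4q^{10}+74q^8+375q^6+16q^4+q^2+1
$$
of \cite[Theorem 1]{MM1}. In particular, its coefficient $1$ at $q^2$ is the Euler characteristic of a space of dimension $15$. The coefficient of $q^6$ in $F_G(-1,q)$ is $-3$ rather than $375$, so the range $p\leq2g-4$ in Theorem \ref{thm:main}(a) cannot be enlarged to $p\leq2g$.

\end{document}
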